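\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm, url}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\nc}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}
\title[One-relator products with torsion]{One-relator products with torsion inherit conjugacy separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a one-relator product $(A*B)/\nc{w^n}$ is (hereditarily) conjugacy separable if and only if both of its factors are, provided that $n\ge 2$ and the factors are left-orderable, or that $n \ge 4$ and no letter of $w$ has order two. For free factors this is the theorem of Minasyan and Zalesskii on one-relator groups with torsion. Our argument shows that replacing the factors by sufficiently large finite quotients produces a virtually compact special hyperbolic group.
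\end{abstract}
\maketitle

\section{Introduction}
A group is called \emph{conjugacy separable} if any two non-conjugate elements have non-conjugate images in some finite quotient. It is \emph{hereditarily conjugacy separable} if all of its finite index subgroups have this property. Minasyan and Zalesskii \cite{MZ1} proved that one-relator groups with torsion are hereditarily conjugacy separable. They later extended this to all virtually compact special hyperbolic groups \cite{MZ2}, a class which, by the recent preprint \cite{OAI}, contains every hyperbolic one-relator group. All the groups covered by these results are hyperbolic and linear.

The relative version of a one-relator group with torsion is a \emph{one-relator product with torsion}
\begin{equation}\label{eq:G}
G=(A*B)/\nc{w^n},
\end{equation}
where $A$ and $B$ are groups, $w\in A*B$ is a cyclically reduced word of length at least $2$, and $n \ge 2$. These groups have mostly been studied under one of two assumptions. The first is that the exponent is large, typically $n\ge4$ (see \cite{Howie,DH92}). The second is that the factors are locally indicable (see \cite{DH91}) or, after the work of Chen and Lodha \cite{CL}, just left-orderable. In the latter case Gonz\'alez, Mittal and Wood \cite{GMW} showed that $G$ is hyperbolic relative to $\{A,B\}$. Stucky \cite{Stucky} cubulated $G$ when $n \ge 4$ and the factors are cubulated and locally indicable. Einstein and Ng \cite{EN} proved that $C'(1/6)$ quotients of free products inherit residual finiteness from the factors. The purpose of this paper is to determine when $G$ is conjugacy separable.

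\begin{thm}\label{thm:main}
Let $G$ be given by \eqref{eq:G}, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $n \ge 2$, and the letters of $w$ generate left-orderable subgroups of $A$ and $B$;
\item[(ii)] $n \ge 4$, and no letter of $w$ has order $2$.
\end{itemize}
Then $G$ is conjugacy separable if and only if $A$ and $B$ are conjugacy separable, and $G$ is hereditarily conjugacy separable if and only if $A$ and $B$ are hereditarily conjugacy separable.
\end{thm}

The factors need not be finitely generated or linear, and $G$ is usually neither hyperbolic nor virtually special. For instance, one can take two copies of the integral Heisenberg group, with any $w$ and any $n \ge 2$.

The range of exponents in (i) is the best possible, because the Baumslag--Solitar group $BS(2,3)$ is a quotient of $\Z*\Z$ by one relator and is not residually finite. Some restriction on the factors is also necessary. Take the conjugacy separable groups $A=\langle a,s \,\|\, sas^{-1}=a^2\rangle$ (see \cite{Mold}) and $B=\langle b \,\|\, b^2\rangle$, and the relator $(ab)^2$. Then $G$ is the amalgam of $A$ and an infinite dihedral group over $\langle a\rangle$. The element $c=s^{-1}as$ lies outside $\langle a \rangle$, so $bcbc\neq 1$ in $G$. However, $c$ becomes a power of $a$ in every finite quotient, so $bcbc$ becomes trivial. For torsion-free factors that are not left-orderable, Theorem~\ref{thm:main} covers all $n \ge 4$; we do not settle the exponents $2$ and $3$.

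Theorem \ref{thm:main} allows coefficients in the relator of a one-relator group with torsion. The main theorem of \cite{MZ1} is the case $A=\{1\}$ of the next statement.

\begin{cor}\label{cor:rel}
Let $A$ be a torsion-free hereditarily conjugacy separable group, let $F$ be a free group of finite rank, and suppose that $u \in A*F$ is not conjugate into $A$. Then $(A*F)/\nc{u^n}$ is hereditarily conjugacy separable for all $n \ge 4$. If $A$ is left-orderable, this holds for all $n \ge 2$.
\end{cor}

Given epimorphisms $A \to \bar A$ and $B \to \bar B$, we use bars to denote images and put $\bar G=(\bar A*\bar B)/\nc{\bar w^n}$. The main step of the proof is the following result.

\begin{thm}\label{thm:fill}
Under the assumptions of Theorem \ref{thm:main} there is a finite set $\cF$ of non-trivial elements of $A\cup B$ with the following property. If $\bar A$ and $\bar B$ are finite quotients of $A$ and $B$ in which all elements of $\cF$ survive, then $\bar G$ is hyperbolic and virtually compact special.
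\end{thm}

The strategy of passing to virtually special Dehn fillings was used for residual finiteness in \cite{EN} and for conjugacy separability of free-by-cyclic groups in \cite{DHKT}. When $n$ is small the cubulation of Martin and Steenbock \cite{MS} does not apply to $\bar G$, and the finite factors admit no orders. We show that a finite amount of information about the orders on $A$ and $B$ suffices. It enters through an Euler characteristic count that goes back to Duncan and Howie \cite{DH91}, in the language of stackings of Louder--Wilton \cite{LoW} and Chen--Lodha \cite{CL}. Our walls are modelled on those of Lauer and Wise \cite{LW} and of \cite{Stucky}, where $n \ge 4$ is assumed in order to obtain a proper action. We do not prove properness. Instead we show that the stabilizers in the dual cube complex are virtually free, and apply a theorem of Groves and Manning \cite{GM}.

\section{Background on one-relator products with torsion}\label{sec:backgr}
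Write $w=x_1x_2\cdots x_L$, where $L \ge 2$ is even and the \emph{letters} $x_j$ come alternately from $A\setminus\{1\}$ and $B \setminus\{1\}$. The \emph{position} $j \in \Z/L\Z$ is the gap between $x_j$ and $x_{j+1}$ in the cyclic word $w$. A \emph{step} is an occurrence of a letter, traversed in one of the two directions. Thus there is a step from position $j-1$ to position $j$ with label $x_j$, and a step from $j$ to $j-1$ with label $x_j^{-1}$.

Suppose that the set of positions is totally ordered. An \emph{ascending cycle} of length $d \ge 1$ is a cyclic sequence of $d$ steps such that
\begin{itemize}
\item the labels lie in one factor and their product is $1$;
\item the final position of each step is strictly smaller than the initial position of the next step.
\end{itemize}

\begin{df}\label{df:adm}
The relator $w^n$ is \emph{admissible} if the positions can be ordered so that one of the following holds:
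\begin{itemize}
\item[(I)] $n \ge 2$ and every ascending cycle has length at least $20L$;
\item[(II)] $n \ge 4$ and every ascending cycle has length at least $3$.
\end{itemize}
\end{df}

For an admissible relator we fix such an order and one of the two cases. We put $r=20L$, $k=1$ in case (I), and $r=3$, $k=2$ in case (II). Setting $\lambda=1-2/r$, in both cases we have
\begin{equation}\label{eq:const}
n \ge 2k,\qquad \lambda \ge \frac13,\qquad 2k\lambda \ge \frac43,\qquad (2k-1)\lambda \ge 1-\frac{1}{10L}.
\end{equation}

Suitable orders are provided by the following theorem on the existence of relative stackings.

\begin{thm}[Chen--Lodha {\cite[Sec. 2]{CL}}]\label{thm:CL}
Suppose that $A$ and $B$ are countable and left-orderable, and that $w$ is not a proper power. Then there exist a right action of $A*B$ on $\R$ by increasing homeomorphisms and a point $y \in \R$ such that $y\cdot w=y$ and the points $y_j=y\cdot x_1\cdots x_j$, $j=1,\dots,L$, are pairwise distinct.
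\end{thm}

\begin{lemma}\label{lem:adm}
If $w$ is not a proper power and one of the conditions {\rm (i), (ii)} of Theorem~\ref{thm:main} holds, then $w^n$ is admissible.
\end{lemma}

\begin{proof}
Assume (i). Apply Theorem \ref{thm:CL} to the subgroups generated by the letters of $w$, and order the positions $j$ according to the points $y_j$. The label of a step from $i$ to $j$ sends $y_i$ to $y_j$. Hence, if an ascending cycle starts at position $i$, the product of its labels sends $y_i$ to a strictly smaller point. This is absurd, so there are no ascending cycles and (I) holds.

Assume (ii). Let $A_0$ be the free group with one generator for each pair $\{x,x^{-1}\}$, where $x \in A$ is a letter of $w$, and map this generator to one element of the pair. Define $B_0$ similarly. Then $w$ lifts, letter by letter, to a cyclically reduced word in $A_0*B_0$, which is not a proper power. Free groups are left-orderable, so the positions can be ordered in such a way that the lift has no ascending cycles. Since no letter has order $2$, every relation of length at most $2$ among the letters of $w$ and their inverses already holds in $A_0$ or $B_0$. Thus (II) holds.
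\end{proof}

\begin{rem}\label{rem:quot}
Suppose that $w^n$ is admissible. Let $\bar A$, $\bar B$ be quotients that kill no non-trivial product of at most $20L$ labels of steps from one factor. Then $\bar w$ is cyclically reduced of length $L$, and $\bar w^n$ is admissible with the same order on the positions.
\end{rem}

A group is \emph{virtually compact special} if some finite index subgroup is the fundamental group of a compact special cube complex. Finitely generated virtually free groups are examples. We will use two results about this class. The first of them generalizes, and depends on, theorems of Agol \cite{Agol} and Wise \cite{Wise}.

\begin{thm}[Groves--Manning {\cite[Thms. A and D]{GM}}]\label{thm:GM}
Let a hyperbolic group act cocompactly on a {\rm CAT(0)} cube complex with quasiconvex hyperplane stabilizers. Then all cell stabilizers are quasiconvex. If they are also virtually compact special, then so is the whole group.
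\end{thm}

\begin{thm}[Minasyan--Zalesskii {\cite[Thm. 1.1]{MZ2}}]\label{thm:MZ}
Virtually compact special hyperbolic groups are hereditarily conjugacy separable.
\end{thm}

\section{Some auxiliary facts}\label{sec:aux}
Throughout Sections \ref{sec:aux} and \ref{sec:walls} we assume only that $w^n$ is admissible.

Let $\Lambda$ be a non-empty finite directed graph without isolated vertices, embedded in the $2$-sphere. A \emph{corner} is the gap between two consecutive half-edges at a vertex. It is a \emph{switch} if one of these half-edges points towards the vertex and the other points away from it. Every vertex has an even number of switches. Every face that is a disc has an even number of non-switch corners, and it has none precisely when its boundary is a directed closed path. In this case we call the face \emph{directed}.

Suppose that some faces have been declared \emph{special}. Give weight $1$ to all corners of special faces, weight $\lambda$ to the remaining switches, and weight $0$ to all other corners. For a vertex $v$, let $\kappa(v)$ be $2$ minus the sum of the weights at $v$.

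\begin{lemma}\label{lem:count}
If there are $m$ special faces and every non-special directed face has at least $r$ corners, then $\sum_v \kappa(v) \ge 4-2m$.
\end{lemma}

\begin{proof}
For a face $P$, let $c(P)$ be its number of corners and let $\omega(P)$ be their total weight. If $P$ is special, then $c(P)-2\chi(P) \ge \omega(P)-2$. If it is not, then $c(P)-2\chi(P)\ge \omega(P)$. Indeed, this is clear if $\chi(P) \le 0$ or if $P$ has at least two non-switch corners, while for a directed face $c(P)-2 \ge \lambda c(P)$ because $c(P) \ge r$.

Let $N$ be the number of vertices. There are twice as many corners as edges, so Euler's formula gives
$$4=2N-\sum_P\bigl(c(P)-2\chi(P)\bigr)\le 2N-\sum_P\omega(P)+2m=\sum_v\kappa(v)+2m.\qedhere$$
\end{proof}

We first apply this to pictures (see \cite{Howie}). Join based Eilenberg--MacLane complexes $K_A$ and $K_B$ by an interval with midpoint $o$. The resulting space $Z$ has fundamental group $A*B$. We represent a cyclically reduced word of length at least $2$ by a loop that crosses $o$ once between any two consecutive letters, and an element of $A \cup B$ by a loop in $K_A$ or $K_B$. Let $Z_G$ be obtained from $Z$ by attaching a $2$-cell along $w^n$.

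Let $S$ be a disc or an annulus, and let $S \to Z_G$ be a map whose boundary loops have the above form. By transversality, after a homotopy relative to $\partial S$ the map is described by a \emph{picture}. This means that finitely many disjoint \emph{relator discs} in the interior of $S$ are mapped onto the $2$-cell, and the rest of $S$ is mapped to $Z$. There the preimage of $o$ consists of finitely many circles and \emph{arcs}, the arcs ending on $\partial S$ or on relator discs. Each complementary region is mapped to one side of $o$. Every end of an arc on a relator disc has a position, and the segment between two consecutive ends is a step.

Suppose that both ends of an arc lie on relator discs and have the same position. Since $S$ is orientable, the two discs are oppositely oriented, and in particular distinct. A disc neighbourhood of their union with the arc has boundary that is null-homotopic in $Z$. So we can remove both relator discs by redefining the map on this neighbourhood, which does not change the induced map of fundamental groupoids. We may therefore always assume that there are no such arcs, in which case the picture is \emph{reduced}.

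\begin{lemma}\label{lem:iso}
A reduced picture with $\ell$ ends of arcs on $\partial S$ has at most $3\ell$ relator discs.
\end{lemma}

\begin{proof}
Let $N \ge 1$ be the number of relator discs. Cap off the $b\le 2$ boundary components of $S$ to get a sphere. Let $\Lambda$ be the graph whose edges are the arcs, and whose vertices are the relator discs and those caps that meet an arc. The circles are ignored.

Direct an arc with both ends on relator discs from the smaller position to the larger one. Direct an arc with exactly one such end towards that end if its position is the maximal one, and away from it otherwise. Direct the other arcs arbitrarily. Around a relator disc $v$ the maximal and minimal positions alternate $n$ times, so $v$ has at least $2n$ switches. By \eqref{eq:const}, $\kappa(v) \le 2-2n\lambda \le -2/3$.

Declare a face special if it contains a cap or has a corner at a cap. A non-special disc face consists of one region together with some subdiscs bounded by circles, and the circles are mapped to $o$. Hence the labels of its corners have product $1$ in one of the factors. If this face is directed, its corners form an ascending cycle, so there are at least $r$ of them.

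If $b_1$ caps are vertices, then there are at most $\ell+b-b_1$ special faces. Lemma \ref{lem:count} gives $-2N/3+2b_1 \ge 4-2(\ell+b-b_1)$, so $N \le 3(\ell+b-2) \le 3\ell$.
\end{proof}

Statements like the next one are familiar under the assumptions of Theorem~\ref{thm:main} (cf. \cite{Howie,DH92,CL,GMW}). We need it for all admissible relators.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] The factors $A$ and $B$ embed in $G$.
\item[(b)] If $u,v \in A\cup B$ are non-trivial and $gug^{-1}=v$ for some $g \in G$, then $u$, $v$ and $g$ lie in the same factor.
\item[(c)] A cyclically reduced word of length $\ell$ that is trivial in $G$ is equal in $A*B$ to a product of at most $3\ell$ conjugates of $w^{\pm n}$.
\item[(d)] The element $w$ has order $n$ in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (c) follow from Lemma \ref{lem:iso} for a disc. The equation in (b) gives a reduced picture on an annulus with $\ell=0$. It has no relator discs, so $g$ has a preimage in $A*B$ that conjugates $u$ to $v$, and the claim follows.

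For (d), suppose that $w^m=1$ in $G$ for some integer $m$ not divisible by $n$. Among all such $m$ and all pictures on a disc with boundary $w^m$, choose one with the fewest relator discs. The ends of arcs on the cap now have positions as well. An arc with equal positions at its two ends would either cancel two relator discs, or allow us to absorb a relator disc into the cap, changing $m$ to $m\pm n$. So there are no such arcs, and we can direct every arc from the smaller position to the larger one. As above, each directed face gives an ascending cycle. Thus Lemma \ref{lem:count} applies with no special faces, and $\sum_v\kappa(v) \ge 4$. This is impossible, since $\kappa \le 2$ at the cap and $\kappa<0$ at all other vertices.
\end{proof}

The bound in Lemma \ref{lem:iso} does not depend on the factors. This allows us to lift conjugators from $\bar G$ to $G$.

\begin{lemma}\label{lem:lift}
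Let $x,y \in G$, where $x$ is not conjugate to an element of $A \cup B$. There is a finite set $\cF$ of non-trivial elements of $A \cup B$ such that the following holds whenever all elements of $\cF$ survive in the quotients $\bar A$, $\bar B$. Every $\bar g \in \bar G$ with $\bar g\bar x\bar g^{-1}=\bar y$ has a preimage $g \in G$ with $gxg^{-1}=y$.
\end{lemma}

\begin{proof}
After conjugating $x$ and $y$, we can represent them by cyclically reduced words, with $\ell$ letters in total. Let $\cF$ consist of all non-trivial products of at most $3nL\ell+\ell+20L$ letters of $w^{\pm1}$, $x^{\pm 1}$, $y^{\pm1}$ from one factor. Then $\bar w^n$ is admissible by Remark \ref{rem:quot}.

The equation $\bar g\bar x\bar g^{-1}=\bar y$ gives a map $\bar f$ from an annulus $S$ to $Z_{\bar G}$, with boundary loops $\bar x$ and $\bar y$, such that a path across $S$ represents $\bar g$. We may assume that $\bar f$ is described by a reduced picture, which has at most $3\ell$ relator discs. It is enough to construct a map $f\colon S \to Z_G$, with boundary loops $x$ and $y$, that lifts $\bar f$ on the level of fundamental groupoids.

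Let $R$ be a thin neighbourhood of the union of $\partial S$, the relator discs, the arcs and the circles. Define $f$ on $R$ by replacing each letter with the letter of $w$, $x$ or $y$ from which it came. The closure $P$ of a component of $S \setminus R$ is a planar surface associated with one factor. Each boundary curve $\gamma$ of $P$ reads a product $u_\gamma$ of at most $3nL\ell+\ell$ letters, or their inverses, from that factor.

If $\gamma$ bounds a disc in $S$, then $\bar u_\gamma=1$ in $\bar G$. By Lemma \ref{lem:basic}(a) for $\bar G$ and the choice of $\cF$, this gives $u_\gamma=1$ in the factor. If all boundary curves of $P$ are of this kind, then $f$ extends over $P$ in the required way. Indeed, cut $P$ into a disc along some paths, and lift the homotopy classes of their images arbitrarily. The boundary of the disc is then mapped to a product of conjugates of the trivial elements $u_\gamma$.

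Suppose that some curve $\gamma$ is essential in $S$, and take the one nearest to the boundary component labelled by $x$. Then $f$ has been defined on the whole annulus between these two curves. Hence $x$ is conjugate in $G$ to $u_\gamma^{\pm1} \in A\cup B$, contrary to the assumption. So no $\gamma$ is essential, and $f$ is defined on all of $S$.
\end{proof}

\section{Walls}\label{sec:walls}
Let $\Gamma$ be the graph with vertex set $G/A \sqcup G/B$ and edge set $G$, in which the edge $g$ joins $gA$ to $gB$. By Lemma \ref{lem:basic}(a), it is the quotient of the Bass--Serre tree of $A*B$ by the free action of $\nc{w^n}$. Let $p_j$ denote the prefix of $w^n$ of length $j$. For each coset $g\langle w\rangle$ in $G$, attach a $2$-cell to $\Gamma$ along the closed path with edges $gp_0,gp_1,\dots,gp_{nL-1}$. We obtain a simply connected complex $X$ with an action of $G$, and we refer to its $2$-cells simply as \emph{cells}. In the above cell the edge $gp_j$ has \emph{position} $j \bmod L$. By Lemma \ref{lem:basic}(d), each edge of $X$ occurs exactly $L$ times in boundaries of cells, once with each position.

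Subdivide $X$ barycentrically. The segments that join the \emph{centres} of cells to the \emph{midpoints} of their edges will be called \emph{spokes}, and they form a graph $I$. Each spoke has a position. The $L$ spokes at a midpoint have distinct positions. Each triangle of the subdivision has one spoke as a side, and inherits its position.

Consider a locally injective path in $I$. It is \emph{straight} at a centre if its two spokes there have the same position and divide the boundary of the cell into two arcs, both of length at least $kL$. Otherwise it \emph{turns} there. A subpath of the form centre--midpoint--centre is a \emph{passage}. We direct each passage from the spoke with the smaller position to the spoke with the larger one.

\begin{lemma}\label{lem:cycle}
Suppose that an embedded cycle $\gamma$ in $I$ turns at most twice. Then it turns at exactly two centres, and these can be named $c$, $c'$ so that every passage of $\gamma$ is directed from $c$ towards $c'$.
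\end{lemma}

\begin{proof}
Take a van Kampen diagram $D$ for $\gamma$ over the subdivision of $X$ with the fewest triangles. As $\gamma$ is embedded, $D$ is a disc, which we place in a sphere. By minimality, two triangles that share a side have distinct images in $X$. We call the vertices of $D$ centres, midpoints and \emph{old vertices}, according to their images. All old vertices are interior.

Define a directed graph $\Lambda$ whose vertices are the centres of $D$. Each side that joins an old vertex to a midpoint lies in two triangles, and these have different positions. Draw an edge of $\Lambda$ across this side, from the centre of the triangle with the smaller position to the centre of the other one. The half-edges of $\Lambda$ correspond to the triangles of $D$, so they have positions. There is one face of $\Lambda$ around each old vertex and one around each interior midpoint. The remaining \emph{outer} face is a disc that contains the complement of $D$ and all boundary midpoints. We declare only the outer face to be special.

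The corners of the face around an old vertex are steps. Their labels lie in one factor and have product $1$, by the definition of $\Gamma$ and Lemma \ref{lem:basic}(a). So if this face is directed, it gives an ascending cycle and has at least $r$ corners. At each corner of the face around an interior midpoint the two half-edges have the same position. This face cannot be directed, because positions would increase strictly all the way round it. Thus Lemma \ref{lem:count} gives
\begin{equation}\label{eq:two}
\sum_v\kappa(v)\ge 2.
\end{equation}

Every boundary centre has one \emph{exterior} corner, which faces the complement of $D$. Call the exterior corners at the turning centres \emph{exceptional}; there are at most two of them. All other corners of the outer face will be called \emph{ordinary}. The two half-edges of an ordinary corner have the same position, since their triangles either share a spoke or contain the two boundary spokes at a straight centre. Let $t(v)$ be the number of ordinary corners at $v$ that are not switches, and put $T=\sum_v t(v)$.

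A run of $L-1$ consecutive ordinary switches along the outer face would give $L+1$ strictly increasing positions. So there is no such run, and the outer face has at most $L(T+2)$ corners. In particular, there are at most $L(T+2)$ boundary centres.

We now estimate $\kappa(v)$ using \eqref{eq:const}. The triangles at a centre $v$ wind around the corresponding cell without backtracking. A half-edge of maximal position points towards $v$, and one of minimal position points away from it.
\begin{itemize}
\item If $v$ is interior, it has at least $2n$ switches, so $\kappa(v)\le 2-2n\lambda-t(v) \le -t(v)$.
\item Let $v$ be a boundary centre at which $\gamma$ is straight. Its triangles cover a whole number of periods of $w$, at least $k$ of them, so $v$ has at least $2k$ switches. If the exterior corner is a switch, then
$$\kappa(v) \le 1-(2k-1)\lambda-t(v) \le \frac1{10L}-t(v).$$
Otherwise $t(v) \ge 1$, and $\kappa(v) \le 2-2k\lambda-t(v) \le -t(v)/3$.
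\item If $\gamma$ turns at $v$, then $\kappa(v) \le 1-t(v)$. If, in addition, $v$ has a switch, then it has one that is not exterior, and $\kappa(v) \le 2/3-t(v)$.
\end{itemize}
Let $\rho \le 2$ be the sum, over the turning centres, of $1$ for a centre without switches and $2/3$ for a centre with switches. Combining these estimates with \eqref{eq:two}, we get
$$2 \le \rho+\frac{T+2}{10}-\frac T3 .$$
This forces $T=0$ and $\rho \ge 9/5$. Hence there are two turning centres, and neither has a switch.

It follows that the two exceptional corners are the only non-switch corners of the outer face. So the boundary of this face consists of two directed paths from one turning centre $c$ to the other turning centre $c'$. Positions increase strictly along the edges of these paths and do not change at their intermediate corners. Each passage of $\gamma$ runs parallel to a non-trivial subpath of one of them, with the same initial and final positions. Therefore it is directed from $c$ towards $c'$.
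\end{proof}

In particular, two spokes cannot join the same centre to the same midpoint. So no edge occurs twice in the boundary of one cell.

Let $\Omega$ be the following graph. Its vertices are the oriented edges of $X$. For every cell, and every arc $\alpha$ of length $kL$ in its boundary that joins two midpoints, $\Omega$ has an edge, called a \emph{chord}, between the two oriented edges that point into $\alpha$. Map each oriented edge to its midpoint, and each chord to the two spokes leading to the ends of $\alpha$. These spokes have the same position, which we call the position of the chord. Each vertex of $\Omega$ meets exactly one chord of each position.

Since $n \ge 2k$, a reduced path in $\Omega$ is mapped to a locally injective path in $I$ that never turns. This path is injective, for otherwise it would contain an embedded cycle that turns at most once, contradicting Lemma \ref{lem:cycle}. Therefore every component of $\Omega$ is a tree and embeds in $I$. The images of the components are the \emph{walls}.

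A wall $W$ meets the interior of a cell in at most one chord. If it meets an edge, then it contains the midpoint and all the spokes there. Thus $W$ is a two-sided connected track, and since $X$ is simply connected, $X\setminus W$ has exactly two components. Every edge of $X$ meets at most two walls, and a wall is determined by the set of edges that it meets.

\begin{lemma}\label{lem:sep}
Let $\sigma$ be a reduced path in a wall, consisting of $d$ chords and joining the midpoints of edges $e$ and $e'$. Then at least $\lfloor d/2L\rfloor$ walls are disjoint from $e \cup e'$ and separate $e$ from $e'$.
\end{lemma}

\begin{proof}
Consecutive chords of $\sigma$ have different positions. Call a chord a \emph{peak} if it has two neighbours in $\sigma$ and its position is larger than both of theirs. A sequence of positions with no peak first decreases and then increases, so it has at most $2L-1$ terms. Hence $\sigma$ has at least $\lfloor d/2L\rfloor$ peaks.

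Let $c$ be the centre of a peak, and let $\alpha$ be the corresponding boundary arc. The minimal position is not the position of the peak, so it occurs in the interior of $\alpha$. Orient $\alpha$, start from the last such occurrence, and move distance $kL$ along the boundary of the cell. As $n \ge 2k$, we arrive outside $\alpha$. This gives a chord of minimal position that crosses $\sigma$ transversally at $c$. Let $W_c$ be its wall.

We claim that $W_c \cap \sigma=\{c\}$. Otherwise, follow $\sigma$ from $c$, in a suitable direction, to the next vertex $c'$ of $I$ that lies in $W_c$. The spokes of $\sigma$ at $c$ do not belong to $W_c$, and $W_c$ contains all the spokes at each of its midpoints. Therefore $c'$ is a centre. Returning from $c'$ to $c$ along the tree $W_c$, we obtain an embedded cycle that can turn only at $c$ and $c'$. Its passage at $c$ along $\sigma$ is directed towards $c$, because $c$ is the centre of a peak. Its passage at $c$ along $W_c$ is directed away from $c$, because the position of $W_c$ at $c$ is minimal. This contradicts Lemma \ref{lem:cycle} and proves the claim.

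Thus $W_c$ misses $e$ and $e'$ and separates them, and distinct peaks give distinct walls.
\end{proof}

\section{Proofs}
\begin{prop}\label{prop:special}
If $A$ and $B$ are finite and $w^n$ is admissible, then $G$ is hyperbolic and virtually compact special.
\end{prop}

\begin{proof}
The complex $X$ is locally finite, and $G$ acts on it properly and cocompactly. By Lemma \ref{lem:basic}(c), $X$ satisfies a linear isoperimetric inequality, so $G$ is hyperbolic.

Since each edge meets at most two walls, Lemma \ref{lem:sep} shows that the walls are uniformly quasi-isometrically embedded in $X$, and hence uniformly quasiconvex. There are finitely many $G$-orbits of pairs consisting of a wall and an edge that it meets. So the stabilizer of a wall acts cocompactly on it, and is a quasiconvex subgroup of $G$.

The walls make the vertex set of $X$ into a space with walls. Let $\mathcal C$ be the dual CAT(0) cube complex. Its hyperplane stabilizers are the wall stabilizers. Walls that cross in $\mathcal C$ intersect in $X$, and pairwise intersecting uniformly quasiconvex subsets of $X$ all meet a ball of bounded radius. Therefore $G$ acts cocompactly on $\mathcal C$ (this is Sageev's theorem \cite[Thm. 3.1]{Sageev}; see also \cite{HW}). By Theorem \ref{thm:GM}, the stabilizers of the cubes of $\mathcal C$ are quasiconvex, and so they are finitely presented. Each of them has a finite index subgroup that fixes a vertex. By Theorem \ref{thm:GM} again, it remains to show that the stabilizer $Q$ of a vertex of $\mathcal C$ is virtually free.

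\textbf{Claim:} every $Q$-invariant $Q$-cocompact subcomplex $Y \subseteq X$ admits a $Q$-equivariant deformation retraction onto a graph that contains all vertices of $Y$.

We argue by induction on the number of $Q$-orbits of cells in $Y$, and assume that this number is positive. The vertices of $Y$ define a bounded subset of $\mathcal C$, because $Q$ fixes a vertex of $\mathcal C$. So the number of walls that separate two vertices of $Y$ is bounded. By Lemma \ref{lem:sep}, reduced paths in walls whose chords all lie in cells of $Y$ have bounded length. Take a longest such path. It ends at an edge $e$ that lies in just one cell $C$ of $Y$, since a second cell would allow us to extend the path.

The $Q$-translates of $e$ in $\partial C$ form one orbit of the stabilizer of $C$ in $Q$, which is a finite group of rotations of $C$. Pushing in from these free edges, we deformation retract $C$ onto the rest of its boundary together with one radius leading to a vertex of each remaining boundary arc. This can be done equivariantly for the whole orbit of $C$. The result is a subcomplex with fewer orbits of cells, with some trees attached at its vertices. The Claim follows by induction.

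Now let $Y$ be as in the Claim and connected. Let $Q_Y$ be the group of all lifts of elements of $Q$ to the universal cover $\widetilde Y$, so that $Q_Y/\pi_1(Y)\cong Q$. By the Claim, $Q_Y$ acts cocompactly on a tree with finite stabilizers. Hence $Q_Y$ is finitely generated and virtually free.

Fix one such subcomplex $Y_0$. As $Q$ is finitely presented, $\pi_1(Y_0)$ is the normal closure in $Q_{Y_0}$ of finitely many loops. These loops are null-homotopic in $X$. Adding the $Q$-orbits of finitely many cells and edges to $Y_0$, we obtain a connected $Q$-cocompact subcomplex $Y$ for which $\pi_1(Y_0) \to \pi_1(Y)$ is trivial. Then $Y_0$ lifts to $\widetilde Y$, and the stabilizer of this lift in $Q_Y$ maps isomorphically onto $Q$. Thus $Q$ embeds in $Q_Y$ and is virtually free.
\end{proof}

If $w=u^m$ is a proper power, then $u$ is cyclically reduced and has the same letters as $w$. Replacing $(w,n)$ by $(u,mn)$ changes neither $G$ nor the validity of (i) or (ii). So, by Lemma \ref{lem:adm}, in the next two proofs we can assume that $w^n$ is admissible.

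\begin{proof}[Proof of Theorem \ref{thm:fill}]
Let $\cF$ be the set of non-trivial products described in Remark \ref{rem:quot}. Then $\bar w^n$ is admissible, and Proposition \ref{prop:special} applies to $\bar G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We identify $A$ and $B$ with subgroups of $G$. All quotients $\bar A$, $\bar B$ below are finite and are chosen as in Remark \ref{rem:quot}. Thus Lemma \ref{lem:basic} applies to $\bar G$, and $\bar G$ is hereditarily conjugacy separable by Proposition \ref{prop:special} and Theorem \ref{thm:MZ}.

Suppose that $A$ and $B$ are conjugacy separable and $H=G$, or that they are hereditarily conjugacy separable and $H$ is any finite index subgroup of $G$. We must show that $H$ is conjugacy separable. Let $x,y \in H$ be non-conjugate in $H$. The factors are residually finite, so we can require any given finite set of non-trivial elements to survive in $\bar A$ and $\bar B$. We also require the kernels of $A \to \bar A$ and $B \to \bar B$ to lie in the normal core of $H$ in $G$. Then the kernel of $G \to \bar G$ lies in $H$. The image $\bar H$ has finite index in $\bar G$, so it is conjugacy separable. Hence it is enough to choose the quotients so that $\bar x$ and $\bar y$ are not conjugate in $\bar H$.

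\noindent\emph{Case 1:} one of $x$, $y$ is not conjugate in $G$ to an element of $A \cup B$. By symmetry we may assume that it is $x$. Choose the quotients according to Lemma \ref{lem:lift}. An element of $\bar H$ conjugating $\bar x$ to $\bar y$ would have a preimage conjugating $x$ to $y$. This preimage would lie in $H$, which is impossible.

\noindent\emph{Case 2:} $x=pup^{-1}$ and $y=qvq^{-1}$, where $p,q \in G$ and $u,v \in A \cup B$. We require the non-trivial elements among $u,v$ to survive. If one of $u,v$ is trivial, then the other one is not, and we are done by Lemma \ref{lem:basic}(a). So assume that both are non-trivial.

If $\bar h\bar x\bar h^{-1}=\bar y$ for some $h \in H$, then $\bar q^{-1}\bar h\bar p$ conjugates $\bar u$ to $\bar v$. By Lemma \ref{lem:basic}(b) for $\bar G$, the elements $u$ and $v$ lie in the same factor, say $A$, and
\begin{equation}\label{eq:a}
\bar a\bar u\bar a^{-1}=\bar v \ \text{ in } \bar A \ \text{ for some } a \in A\cap q^{-1}Hp.
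\end{equation}
So we may assume that $u,v \in A$ and that $A \cap q^{-1}Hp$ is non-empty, and we need to rule out \eqref{eq:a}.

The set $A \cap q^{-1}Hp$ is a coset $a_0A_1$ of the finite index subgroup $A_1=A\cap p^{-1}Hp$ of $A$. The elements $u$ and $v_0=a_0^{-1}va_0$ belong to $A_1$. They are not conjugate there, because $x$ and $y$ are not conjugate in $H$. The group $A_1$ is conjugacy separable by assumption (note that $A_1=A$ if $H=G$). Hence $u$ and $v_0$ remain non-conjugate in $A_1/N$ for some finite index normal subgroup $N \lhd A_1$. Choose $\bar A$ so that the kernel of $A \to \bar A$ is also contained in $N$. Then \eqref{eq:a} cannot hold, since $a_0^{-1}a \in A_1$ would conjugate $u$ to $v_0$ modulo $N$. This completes the proof of sufficiency in both statements.

Conversely, suppose that $G$ is conjugacy separable. By Lemma \ref{lem:basic}(a),(b), elements of a factor that are conjugate in $G$ are conjugate in that factor. So $A$ and $B$ are conjugacy separable, and in particular residually finite.

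Suppose now that $G$ is hereditarily conjugacy separable, and let $A_1\leqslant A$ have finite index. Choose $\bar A$ and $\bar B$ so that the kernel of $A \to \bar A$ lies in $A_1$. The group $\bar G$ is residually finite, so it has a finite index normal subgroup $\bar N$ that meets the finite subgroup $\bar A$ trivially. The full preimage $H \leqslant G$ of $\bar N\bar A_1$ has finite index and satisfies $H \cap A=A_1$. By Lemma \ref{lem:basic}(b), elements of $A_1$ that are conjugate in $H$ are conjugate in $A_1$. Since $H$ is conjugacy separable, so is $A_1$. The same argument applies to $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rel}]
Fix a basis of $F$, and let $t$ be a basis element that occurs in a cyclically reduced conjugate of $u$. Write $A*F=A'*\langle t\rangle$, where $A'$ is the free product of $A$ and the subgroup generated by the other basis elements. Then $u$ is not conjugate into $A'$. The group $A'$ is torsion-free, and it is left-orderable if $A$ is. Free products preserve hereditary conjugacy separability by \cite[Thm. 1.2]{Ferov}, so $A'$ has this property.

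If $u$ is conjugate into $\langle t \rangle$, then the quotient is the free product of $A'$ and a finite cyclic group, and the same result applies. Otherwise $u$ is conjugate to a cyclically reduced word of length at least $2$ in $A'*\langle t\rangle$, and the claim follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
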